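\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\dt}{\tilde{\delta}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{An elementary proof of the metaplectic MVW theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takeda and Trias proved that conjugation by a similitude of factor $-1$ takes every irreducible genuine representation of the metaplectic group to its contragredient. Their base field is any non-archimedean local field of characteristic not $2$, and the characteristic of the coefficients need only differ from the residue characteristic. We give a short elementary proof in the same generality. It rests on the observation that every element of the metaplectic group is a product of two involutions in an overgroup of index two.
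\end{abstract}

\maketitle

\section*{Introduction}

Fix a symplectic space $(W,\langle\;,\;\rangle)$ over a non-archimedean local field $F$ with $\operatorname{char}(F)\neq 2$, and write $p$ for the residue characteristic, which may be $2$. The metaplectic group is the non-split topological double cover
\[
1\longrightarrow\mu_2\longrightarrow\Mp(W)\xrightarrow{\ \pr\ }\Sp(W)\longrightarrow 1.
\]
If $\delta\in\GSp(W)$ has similitude $\pm1$, exactly one automorphism $\gt\mapsto{}^\delta\gt$ of the topological group $\Mp(W)$ lies over conjugation by $\delta$ \cite[p.~36]{mvw}. For a smooth representation $\pi$, put $\pi^\delta(\gt)=\pi({}^\delta\gt)$ and let $\pi^\vee$ be the smooth dual. This note gives a new proof of the following theorem.

\begin{theorem}[Takeda--Trias \cite{tt}]\label{T:main}
Let $\pi$ be an irreducible smooth representation of $\Mp(W)$, genuine or not, over an algebraically closed field $R$ of characteristic $\ell\neq p$. Then $\pi^\delta\simeq\pi^\vee$ for every $\delta\in\GSp(W)$ of similitude $-1$.
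\end{theorem}

For $R=\mathbb{C}$, M{\oe}glin, Vign\'eras and Waldspurger \cite[Chap.~4, II.2]{mvw} obtained this under the hypothesis that the character of $\pi$ is locally integrable. When $\operatorname{char}(F)=0$, Sun \cite{sun} avoided the hypothesis by means of invariant distributions on the Jacobi group, and Li \cite{li} showed that it always holds.

The proof of the general case in \cite{tt} has two parts. The first is a reduction to single conjugacy classes. It uses the Gelfand--Kazhdan stratification of $\Sp(W)$ and the localization principle for Matryoshka regular actions of \cite{trias}. The second shows that ${}^\delta\gt$ is conjugate to $\gt^{-1}$. It starts from the known semisimple case, and uses a Jordan decomposition in $\Mp(W)$, the fact that commuting elements have commuting lifts, and the behaviour of the cover under inseparable extensions of $F$.

We need none of these tools. We adjoin to $\Mp(W)$ a lift of one involution of similitude $-1$, which gives a group $\Mp^\pm(W)$ containing $\Mp(W)$ with index two, and we prove:

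\begin{proposition}\label{P:key}
For every $\gt\in\Mp(W)$ there is $j\in\Mp^\pm(W)\smallsetminus\Mp(W)$ such that $j^2=1$ and $j\gt j^{-1}=\gt^{-1}$.
\end{proposition}

Asking for an involution makes both parts easier. All involutions of similitude $-1$ are conjugate, so all their lifts are involutions. A factorization of $\pr(\gt)$ into two of them therefore lifts, and there is no sign to compute. Moreover an involution normalizes small compact open subgroups, so the symmetry of the point $\gt$ spreads to cosets around it. One can then compare characters directly on compact open sets, without localizing or dividing by anything. In particular $\ell=2$ is not a special case.

Section~\ref{S:partition} contains the argument with cosets, for general locally profinite groups. Section~\ref{S:involutions} proves Proposition~\ref{P:key}, including the linear algebra behind it. Section~\ref{S:mvw} deduces Theorem~\ref{T:main}.

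\medskip

The closest earlier work is Tupan's elementary treatment of $\GL_n(F)$ \cite{tupan} and its extension by Roche and Vinroot \cite{rv-dual} to classical and similitude groups with $p$ odd; see also \cite{bt} for double covers of $\GL_2(F)$. The partition into cosets of a decreasing chain of subgroups comes from \cite{tupan,rv-dual}. There the chain is built from lattices in the Lie algebra, and in \cite{rv-dual} from a Cayley map, which excludes $p=2$. We build it from second countability alone. The factorization in $\Sp(W)$ is Wonenburger's theorem \cite{won}, and our proof of it is a condensed form of the one in \cite{rv-fact}. What is added here is the lifting of this factorization to the cover and the general form of the partition argument.

\section*{Notation and assumptions}

We assume $W\neq0$. The group of similitudes of factor $\pm1$ is written $\Sp^\pm(W)$. A linear map $\gamma:W\to W$ is \emph{anti-symplectic} if $\langle\gamma x,\gamma y\rangle=\langle y,x\rangle$ for all $x,y\in W$, that is, if it has similitude $-1$. An \emph{involution} is an element of order two. We say that $j$ \emph{inverts} $g$ if $jgj^{-1}=g^{-1}$.

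\section{Partitions of compact open sets}\label{S:partition}

In this section $G^\pm$ is a second countable locally profinite group and $G$ is an open subgroup of index two.

\begin{lem}\label{L:chain}
Every compact open subgroup $K_0$ of $G$ begins a chain $K_0\supseteq K_1\supseteq K_2\supseteq\cdots$ of compact open subgroups such that each involution of $G^\pm$ normalizes some $K_i$.
\end{lem}

\begin{proof}
A compact open set is a finite union of members of a countable basis. So we may list the compact open subgroups of $G^\pm$ as $H_1,H_2,\dots$, allowing repetitions. Put
\[
K_i=\bigcap_{h\in H_i}hK_{i-1}h^{-1}\qquad(i\geq1).
\]
Only finitely many distinct conjugates occur, since $H_i\cap K_{i-1}$ has finite index in $H_i$. Hence $K_i$ is a compact open subgroup of $K_{i-1}$, and $H_i$ normalizes it. An involution $j$ normalizes $L=K_0\cap jK_0j^{-1}$, so it lies in the compact open subgroup $L\cup jL$, which is one of the $H_i$.
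\end{proof}

\begin{prop}\label{P:partition}
Assume that every element of $G$ is inverted by an involution in $G^\pm\smallsetminus G$. Let $d\in G^\pm\smallsetminus G$. Then every compact open set $X\subseteq G$ is a finite disjoint union of compact open sets $C$ such that $dCd^{-1}$ and $C^{-1}$ are conjugate under $G$.
\end{prop}

\begin{proof}
Choose a compact open subgroup $K_0$ of $G$ with $XK_0=X$, and take a chain as in Lemma~\ref{L:chain}. For each $g\in X$, choose an involution $j\notin G$ inverting $g$, and an index $i$ such that $j$ normalizes $K_i$. The coset $C=gK_i$ lies in $X$ and satisfies
\[
(gj)\,C\,(gj)^{-1}=g\,(g^{-1}K_i)\,g^{-1}=K_ig^{-1}=C^{-1}.
\]
Thus the element $gjd^{-1}$ of $G$ conjugates $dCd^{-1}$ to $C^{-1}$.

Finitely many of these cosets cover $X$. Any two of them are nested or disjoint, because the $K_i$ form a chain. The maximal members of the finite cover therefore partition $X$.
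\end{proof}

\section{Involutions and the metaplectic group}\label{S:involutions}

We first define $\Mp^\pm(W)$ and lift the anti-symplectic involutions to it. We then prove the analogue of Proposition~\ref{P:key} for $\Sp(W)$, and combine the two.

\subsection{The group $\Mp^\pm(W)$}\label{SS:extension}

Fix a decomposition of $W$ as a direct sum of two Lagrangians. Let $\delta_0$ act as $1$ on the first and as $-1$ on the second. This is an anti-symplectic involution, and $\Sp^\pm(W)=\Sp(W)\rtimes\langle\delta_0\rangle$. The square of the automorphism $\gt\mapsto{}^{\delta_0}\gt$ lies over the identity, so it is the identity by uniqueness of lifts. We can therefore form
\[
\Mp^\pm(W)=\Mp(W)\rtimes\langle\dt_0\rangle,\qquad \dt_0^{\,2}=1,\qquad \dt_0\,\gt\,\dt_0^{-1}={}^{\delta_0}\gt .
\]
This is a second countable locally profinite group in which $\Mp(W)$ is open of index two. Setting $\pr(\dt_0)=\delta_0$ extends $\pr$ to a surjective homomorphism $\Mp^\pm(W)\to\Sp^\pm(W)$. Its kernel $\mu_2=\{\pm1\}$ is normal of order two, hence central. If $\dt$ is a preimage of $\delta\in\Sp^\pm(W)$, then uniqueness of lifts gives ${}^\delta\gt=\dt\gt\dt^{-1}$.

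\begin{lem}\label{L:lift}
Both preimages in $\Mp^\pm(W)$ of an anti-symplectic involution $\gamma$ are involutions.
\end{lem}

\begin{proof}
Since $\operatorname{char}(F)\neq2$, the space $W$ is the direct sum of the two eigenspaces of $\gamma$. For $x,y$ in the same eigenspace we have $\langle x,y\rangle=\langle\gamma x,\gamma y\rangle=-\langle x,y\rangle$, so these eigenspaces are complementary Lagrangians. The group $\Sp(W)$ is transitive on ordered pairs of complementary Lagrangians, as one sees by taking a basis of the first and the dual basis of the second. This gives the familiar fact that $\gamma=h\delta_0h^{-1}$ for some $h\in\Sp(W)$. If $\tilde h$ lifts $h$, the preimages of $\gamma$ are $\pm\tilde h\dt_0\tilde h^{-1}$, and both have square $1$.
\end{proof}

\subsection{Wonenburger's factorization}

The two formulas for $\gamma$ in the next proof are those of \cite[\S\S4--5]{rv-fact}.

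\begin{lem}[Wonenburger \cite{won}]\label{L:won}
Every $g\in\Sp(W)$ is inverted by an anti-symplectic involution $\gamma$.
\end{lem}

\begin{proof}
The orthogonal complement of a $g$-stable subspace is $g$-stable. By induction on $\dim W$, we may thus assume that $0$ and $W$ are the only nondegenerate $g$-stable subspaces.

The commutative algebra $B=F[g]\subseteq\End_F(W)$ contains $g^{-1}$. Taking adjoints, defined by $\langle ax,y\rangle=\langle x,\bar ay\rangle$, gives an automorphism $a\mapsto\bar a$ of $B$ with $\bar g=g^{-1}$ and $\bar{\bar a}=a$. By commutativity,
\begin{equation}\label{E:cyclic}
\langle\bar ax,\bar bx\rangle=\langle bx,ax\rangle\qquad(a,b\in B,\ x\in W).
\end{equation}
The structure theorem for $F[t]$-modules provides $v\in W$ whose annihilator in $B$ is zero. If $W=Bv$, then $\gamma(av)=\bar av$ has the required properties by \eqref{E:cyclic}.

Suppose that $W\neq Bv$. Then $Bv$ is degenerate, so the ideal $I=\{a\in B: av\perp Bv\}$ is nonzero. It satisfies $\bar I=I$ by \eqref{E:cyclic}. Now $B$ is a product of local rings $F[t]/(q^m)$ with $q$ irreducible, and each has exactly one minimal ideal. Adjunction permutes these factors transitively. Indeed, otherwise there would be an idempotent $e=\bar e\neq0,1$, and the decomposition $W=eW\oplus(1-e)W$ would be orthogonal. Hence \emph{$I$ contains every minimal ideal of $B$}.

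Let $r=\dim_FB$, and let $\lambda(a)$ be the last coordinate of $a\in B$ in the basis $1,g,\dots,g^{r-1}$. The pairing $(a,b)\mapsto\lambda(ab)$ is nondegenerate, since a polynomial in $g$ of degree $k<r$ pairs nontrivially with $g^{r-1-k}$. Choose $w\in W$ such that $\langle av,w\rangle=\lambda(a)$ for all $a\in B$. Then
\begin{equation}\label{E:dual}
\langle av,bw\rangle=\lambda(a\bar b)\qquad(a,b\in B).
\end{equation}

We claim that $(v,w)$ is a $B$-basis of $W$. Consider the submodule
\[
N=\{(a,b)\in B^2: av+bw\perp Bv+Bw\}.
\]
If $N\neq0$, take a nonzero element $(a,b)$ of a simple submodule of $N$. The ideal $Ba$ is zero or minimal, so $a\in I$. Hence $bw\perp Bv$, and \eqref{E:dual} gives $b=0$. Then $av\perp Bw$, and \eqref{E:dual} gives $a=0$, a contradiction. So $N=0$. This says that $(a,b)\mapsto av+bw$ is injective with nondegenerate image. The image is $g$-stable, hence equal to $W$, which proves the claim.

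By nondegeneracy there is $u\in B$ with $\lambda(\bar a)=-\lambda(ua)$ for all $a\in B$. Applying this twice gives $\lambda(a)=-\lambda(u\bar a)=\lambda(u\bar ua)$, so $u\bar u=1$. Define
\[
\gamma(av+bw)=\bar a\,v+\overline{ub}\,w .
\]
Then $\gamma^2=1$ and $\gamma g=g^{-1}\gamma$. By \eqref{E:cyclic} and $u\bar u=1$, the identity $\langle\gamma x,\gamma y\rangle=\langle y,x\rangle$ holds when $x,y$ both lie in $Bv$ or both lie in $Bw$. For the mixed terms, \eqref{E:dual} gives
\[
\langle\gamma(av),\gamma(bw)\rangle=\lambda(u\bar ab)=-\lambda(a\bar b)=\langle bw,av\rangle .
\]
So $\gamma$ is anti-symplectic.
\end{proof}

\subsection{Proof of Proposition \ref{P:key}}

Let $g=\pr(\gt)$, take $\gamma$ as in Lemma~\ref{L:won}, and let $j$ be a preimage of $\gamma$. Both $\gamma$ and $\gamma g$ are anti-symplectic involutions, and $j$ and $j\gt$ lie over them. By Lemma~\ref{L:lift},
\[
j^2=1\qquad\text{and}\qquad(j\gt)^2=1 .
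\]
Hence $j\gt j^{-1}=\gt^{-1}$.\qed

\section{Characters and the MVW involution}\label{S:mvw}

From now on $G=\Mp(W)$ and $G^\pm=\Mp^\pm(W)$. The group $G^\pm$ is generated by involutions, by Proposition~\ref{P:key}, so it is unimodular. Small compact open subgroups of $G$ embed in $\Sp(W)$, so $G$ has open pro-$p$ subgroups. The Haar measure $\mu$ giving volume $1$ to one of them takes values in $\mathbb{Z}[1/p]$ on compact open sets, and we view these values in $R$. It is invariant under inversion and under conjugation by $G^\pm$.

We use two foundational facts about an irreducible smooth $R$-representation $\pi$ of $G$. They also underlie the character argument of \cite{tt}.
\begin{itemize}
\item[(a)] The representation $\pi$ is admissible, and consequently $\pi^\vee$ is irreducible and admissible. See \cite[II.2.8 and I.4.18]{vig}, and Remark~\ref{R:adm} for the passage to the cover.
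\item[(b)] If $K$ is an open pro-$p$ subgroup with $\pi^K\neq0$, then $\pi^K$ is a simple module over the Hecke algebra $\mathcal{H}_R(G,K)$, and this module determines $\pi$ up to isomorphism \cite[I.6]{vig}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:main}]
For a compact open set $X\subseteq G$, the operator $\pi(1_X)=\int_X\pi(x)\,d\mu(x)$ has finite rank by (a). Put $\Theta_\pi(X)=\tr\pi(1_X)$. The function $\Theta_\pi$ is additive on disjoint unions and invariant under conjugation by $G$. Let $\dt\in G^\pm$ lift $\delta$. Then
\[
\Theta_{\pi^\delta}(X)=\Theta_\pi(\dt X\dt^{-1})\qquad\text{and}\qquad\Theta_{\pi^\vee}(X)=\Theta_\pi(X^{-1}).
\]
The first equality is a change of variable. The second holds because $\pi^\vee(1_X)$ is the transpose of $\pi(1_{X^{-1}})$. By Proposition~\ref{P:key} we may apply Proposition~\ref{P:partition} with $d=\dt$. Summing over the resulting pieces $C$ of $X$ gives
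\[
\Theta_{\pi^\delta}(X)=\sum_C\Theta_\pi(\dt C\dt^{-1})=\sum_C\Theta_\pi(C^{-1})=\Theta_{\pi^\vee}(X).
\]
By linearity, $\tr\pi^\delta(f)=\tr\pi^\vee(f)$ for all $f\in C_c^\infty(G,R)$.

Choose an open pro-$p$ subgroup $K$ such that $(\pi^\delta)^K$ and $(\pi^\vee)^K$ are nonzero. By (a) and (b), they are finite-dimensional simple $\mathcal{H}_R(G,K)$-modules. Suppose that they are not isomorphic. As $R$ is algebraically closed, the density theorem gives $f\in\mathcal{H}_R(G,K)$ acting as a projector of rank one on the first and as zero on the second. The two traces of $f$ are then $1$ and $0$, a contradiction. So the modules are isomorphic, and $\pi^\delta\simeq\pi^\vee$ by (b).
\end{proof}

\begin{rem}\label{R:adm}
Admissibility is stated in \cite{vig} for linear groups. The usual argument, due to Jacquet (see also \cite{hv}), applies to $G$ over any field $R$ of characteristic $\ell\neq p$, and we recall it for completeness. Here tildes denote preimages in $G$.

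Unipotent radicals lift canonically to $G$ \cite[Appendix~I]{mw}, so Jacquet modules are defined. Take a parabolic subgroup $P=MU$ of $\Sp(W)$ that is minimal subject to $\pi_U\neq0$. As $G/\tilde P$ is compact, $\pi_U$ is finitely generated and so has an irreducible quotient $\tau$. Then $\pi$ embeds in $\Ind_{\tilde P}^G\tau$, and it suffices to show that $\tau$ is admissible.

Let $A$ be the centre of $M$. Commutators of $\tilde A$ with $\tilde M$ lie in $\mu_2$, so squares of elements of $\tilde A$ are central in $\tilde M$. Finitely many such squares generate a cocompact subgroup $Z$ of $\tilde A$. Let $v\neq0$ be a vector of $\tau$, and let $e_K$ denote averaging over an open pro-$p$ subgroup $K$ of $\tilde M$. The proper Jacquet modules of $\tau$ vanish, so the Cartan decomposition of $M$ shows that $m\mapsto e_K\tau(m)v$ has compact support modulo $Z$. Its values span $\tau^K$, which is therefore a finitely generated $R[Z]$-module. If $\tau^K\neq0$, some maximal ideal $\mathfrak m$ of $R[Z]$ satisfies $\mathfrak m\tau^K\neq\tau^K$, and irreducibility forces $\mathfrak m\tau=0$. Finally $R[Z]/\mathfrak m$ is finite over $R$ by the Nullstellensatz, so $\dim_R\tau^K<\infty$.
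\end{rem}

\begin{rem}
Theorem~\ref{T:main} extends to any field $R$ of characteristic $\ell\neq p$. Let $\bar R$ be an algebraic closure of $R$, and let $\tau$ be an irreducible quotient of the finitely generated representation $\pi\otimes_R\bar R$. By the theorem, $\rho=\tau^\delta\simeq\tau^\vee$ is both a quotient of $\pi^\delta\otimes_R\bar R$ and a subrepresentation of $\pi^\vee\otimes_R\bar R$. Take an open pro-$p$ subgroup $K$ with $\rho^K\neq0$. If $\pi^\delta\not\simeq\pi^\vee$, the density theorem gives $f\in\mathcal{H}_R(G,K)$ acting as $1$ on $(\pi^\delta)^K$ and as $0$ on $(\pi^\vee)^K$. It then acts on $\rho^K$ both as $1$ and as $0$, which is impossible.
\end{rem}

\end{document}
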